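\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\fk}{\mathfrak k}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\uA}{\underline A}
\newcommand{\uAA}{\underline{\mathfrak A}}
\newcommand{\uFF}{\underline{\mathfrak F}}
\newcommand{\ua}{\underline\alpha}
\newcommand{\Aoi}{\mathcal A_{0,\iota}}
\newcommand{\Foi}{\mathcal F_{0,\iota}}
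\newcommand{\Hoi}{\mathcal H_{0,\iota}}
\newcommand{\Koi}{\mathcal K_{0,\iota}}
\newcommand{\Ooi}{\Omega_{0,\iota}}
\newcommand{\poi}{\pi_{0,\iota}}

\begin{document}

\title{Non-abelian confined charges\\ in the scaling limit of Haag dual nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given any compact Lie group, we construct a Poincar\'e covariant net on two-dimensional Minkowski space which has a mass gap, satisfies Haag duality and the split property for wedges, and has no DHR sector besides the vacuum, whereas each of its scaling limits has a pure vacuum and a family of DHR sectors reproducing the representation category of the group. These sectors are confined in the sense of Buchholz. Along the way we identify the full scaling limit with a fixed point net, and we prove a cluster estimate for free Fermi fields which is uniform in their number and masses. We also give a simpler four-dimensional example, which satisfies only essential duality.
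\end{abstract}

\section{Introduction}
Quantum Chromodynamics is written in terms of coloured fields, although no coloured state is expected to exist. As these fields are not observable, one would like to explain what colour is, and what its confinement means, in terms of observables alone. The algebraic approach, in which a theory is a net $O\mapsto\cA(O)$ of von Neumann algebras, offers a precise proposal.

The proposal combines two constructions. The first is superselection theory~\cite{DHR,DR}. It describes localizable charges by \emph{DHR sectors}: classes of irreducible representations which are equivalent to the vacuum representation on the spacelike complement of every double cone. The second is the scaling algebra of Buchholz and Verch~\cite{BV}, which attaches to $\cA$ its short distance limits $\Aoi$. According to Buchholz~\cite{Bu}, a charge is \emph{confined} if it is a sector of $\Aoi$ which does not come from a sector of $\cA$. The comparison between the two superselection structures was made precise in~\cite{DMV}, and Conti and Morsella~\cite{CM1} described the sectors of $\Aoi$ by asymptotic morphisms of $\cA$. They drew attention to the relation between the gauge groups of $\cA$ and $\Aoi$, and proposed to look at two-dimensional models.

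This theory has remained short of examples. Sectors which disappear in the limit were constructed in~\cite{DM}, and scaling limits of integrable models were studied in~\cite{BLM}. For confinement, the only example we know of is the Schwinger model~\cite{Bu,BV2,CM2}. There the charges are abelian and the limit vacuum is not pure. Moreover, the charged states found in~\cite{BV2} obey Gauss' law and are localizable in wedges rather than in double cones. To our knowledge it has thus been open whether a theory satisfying Haag duality can have any confined DHR sector, and whether a non-abelian charge can be confined at all.

We answer both questions in the affirmative (Theorem~\ref{thm:main}). For every compact Lie group, for instance $SU(3)$, there is a massive two-dimensional net satisfying Haag duality, the split property, additivity and the time-slice axiom, whose only sector is the vacuum, and such that the representation category of the group is a full tensor subcategory of the DHR category of \emph{every} scaling limit. The result concerns the full scaling limit, not a subnet of it, and the sectors persist in the dual net of the limit.

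The mechanism is as follows. In two dimensions the gauge invariant part of a massive field net violates Haag duality. Its dual net also contains disorder operators, which act as a gauge transformation on one side of a double cone and trivially on the other, and these remove all sectors~\cite{Mu1,Mu2}. We use a sequence of free Fermi multiplets whose multiplicities grow rapidly with the mass. At a small scale $\lambda$, the fields much heavier than $1/\lambda$ are so numerous that their vacuum correlations across a region of size $\lambda$ fix the relative gauge frame of its two sides. A disorder operator in that region must then create heavy particles, so it cannot contribute to the scaling limit. At any fixed distance, on the other hand, the heavy fields have little effect and the disorder operators are present.

Sequences of free fields with increasing masses were used in~\cite{DP} to realize arbitrary gauge groups, and the use of many independent charged modes to probe a gauge symmetry is reminiscent of~\cite{CHMP}. We stress that our main result is two-dimensional: we have not obtained a Haag dual example in higher dimensions. Further limitations are listed in Section~\ref{sec:summary}.

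In Section~\ref{sec:model} we define the nets and establish their properties at finite scales. In Section~\ref{sec:disorder} we choose the masses and multiplicities and identify the scaling limit. The confined sectors are constructed in Section~\ref{sec:confined}, using a cluster estimate proved in Appendix~\ref{app:cluster}. Section~\ref{sec:four} shows that in four dimensions confinement is easy to obtain if Haag duality is given up. We end with a summary and some open problems.

\section{Haag dual nets from free Majorana fields}\label{sec:model}
Until Section~\ref{sec:four} spacetime is two-dimensional. The spacelike complement $O'$ of a double cone $O$ consists of a left wedge $O_-$ and a right wedge $O_+$, so that $O=O_-'\cap O_+'$. We denote by $O_r$ the double cone with base $(-r,r)$ at time zero, and we write $O\subset\subset\hat O$ if $\hat O$ contains the closure of $O$.

Let $\fk=L^2(\bR;\bC^2)$ and $\hat f(p)=\int f(x)e^{-ipx}dx$. For $m>0$ define $j:\fk\to L^2(\bR,d\theta)$ by
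\begin{equation}\label{eq:j}
(jf)(\theta)=\sqrt{\frac m{4\pi}}\,\Big(e^{\theta/2}\hat f_1(m\sinh\theta)+i\,e^{-\theta/2}\hat f_2(m\sinh\theta)\Big).
\end{equation}
Then $\|jf\|^2+\|j\bar f\|^2=\|f\|^2$. The time zero Majorana field of mass $m$ is $\psi(f)=a^*(jf)+a(j\bar f)$ on the Fermi Fock space. It satisfies $\|\psi(f)\|\le\|f\|$ and has vacuum two-point function $\omega(\psi(f')^*\psi(f))=\langle f',Sf\rangle$, where $S=j^*j$. The Poincar\'e group acts unitarily on $\fk$. For a double cone or wedge $B$ with base at time zero, $\fk(B)$ is the space of functions supported in the base; for general $B$ it is defined by covariance.

If $f$ has compact support, then $jf$ is entire. If the support of $f'$ lies strictly to the left of that of $f$, a shift of the contour gives
\begin{equation}\label{eq:contour}
\langle f',Sf\rangle=\int_\bR\overline{(jf')(\theta+i\pi/2)}\;(jf)(\theta-i\pi/2)\,d\theta ,
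\end{equation}
first for test functions and then by continuity.

We fix a closed subgroup $G\subset O(q)$ containing $-1$. If $K$ is any compact Lie group, then $K\times\bZ_2$ is of this form. A \emph{multiplet} consists of $q$ Majorana fields $\psi_1,\dots,\psi_q$ of equal mass, on which $G$ acts by $\beta_g(\psi_a(f))=\sum_b\psi_b(f)g_{ba}$. In particular, $G$-invariant operators are even.

\begin{Definition}
A finite or countable family of multiplets $\psi_{i,a}$ with masses $m(i)\ge1$ is \emph{admissible} if $\sum_ie^{-s\,m(i)}<\infty$ for all $s>0$.
\end{Definition}

Given such a family, let $\cK$ be its Fock space and $\Omega$ the vacuum vector. Let $\alpha$ denote the Poincar\'e action, and let $\cF(B)$ be the von Neumann algebra generated by the fields localized in $B$. The net $\cF$ has normal commutation relations and the Reeh--Schlieder and Bisognano--Wichmann properties, and it satisfies twisted duality~\cite{Ar,Fo}. In particular, if $B$ is a double cone or a wedge, an even operator commuting with all fields localized in $B'$ belongs to $\cF(B)$.

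Let $\cH\subset\cK$ be the subspace of $G$-invariant vectors, and for a wedge $W$ put $\cM(W)=\cF(W)^G|_{\cH}$. Our net of observables is
\begin{equation}
\cA(O):=\cM(O_-')\cap\cM(O_+').
\end{equation}
It contains $\cF(O)^G|_\cH$.

\begin{Proposition}\label{prop:finite}
For an admissible family, $\cA$ is an irreducible, local, Poincar\'e covariant net with positive energy, a unique vacuum and a mass gap. It has the Reeh--Schlieder and Bisognano--Wichmann properties and satisfies Haag duality, $\cA(O)'=\cA(O')''$. It also has the split property for wedges: if $W_1\subset\subset W_2'$, multiplication extends to an isomorphism $\cM(W_1)\bar\otimes\cM(W_2)\to\cM(W_1)\vee\cM(W_2)$.
\end{Proposition}

\begin{proof}
The algebra $\cF(W)^G$ is invariant under the modular group of $\cF(W)$, and its cyclic subspace is $\cH$. Hence the modular objects restrict to $\cH$. Since the twist acts trivially on even operators, $\cM(W)'=\cM(W')$. Averaging over $G$ shows that $\cM(W)$ is generated by the algebras $\cF(O)^G|_\cH$ with $O\subset W$, hence also by the corresponding $\cA(O)$. Therefore $\cA(O)'=\cM(O_-)\vee\cM(O_+)=\cA(O')''$. The other properties, except the last one, are inherited from $\cF$.

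By covariance we may assume that $W_1$ and $W_2$ have bases $(-\infty,-s)$ and $(s,\infty)$ with $s>0$. For a single field, the functionals $f'\mapsto(jf')(\theta+i\pi/2)$ on $\fk(W_1)$ and $f\mapsto(jf)(\theta-i\pi/2)$ on $\fk(W_2)$ both have squared norm $e^{-2sm\cosh\theta}/4\pi$. By~\eqref{eq:contour}, the off-diagonal block of $S$ on $\fk(W_1)\oplus\fk(W_2)$ has trace norm at most
\[
\frac1{4\pi}\int_\bR e^{-2sm\cosh\theta}d\theta\le C_s\,e^{-2sm},\qquad m\ge1 .
\]
By admissibility, the covariance of the whole family differs from its block diagonal part by a trace class operator. Their square roots then differ by a Hilbert--Schmidt operator~\cite{PS}, so the two quasi-free states are quasi-equivalent~\cite{Ar}. Thus $\cF(W_1)\vee\cF(W_2)$ is naturally isomorphic to the graded tensor product of $\cF(W_1)$ and $\cF(W_2)$. On $G$-invariant elements this is the ordinary tensor product. Finally, restriction to $\cH$ is faithful, because $\Omega$ is separating for $\cF(W_1)\vee\cF(W_2)$.
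\end{proof}

For a single field, the split property for wedges is known from~\cite{Le}. We shall use the following consequences, due to M\"uger.

\begin{Theorem}[{\cite[Lemma 2.7, Cor.\ 2.9, Thm.\ 3.1, Lemma 4.2]{Mu2}}]\label{thm:mueger}
A net with the properties of Proposition~\ref{prop:finite} is strongly additive and satisfies the time-slice axiom and the split property for double cones. Every representation which is equivalent to the vacuum representation on each wedge, in particular every DHR representation, is a multiple of the vacuum representation.
\end{Theorem}

Since $\Omega$ is separating for wedge algebras, each element of $\cA(O)$ extends uniquely to an element of $\cF(O_-')^G$, and the extension commutes with $\cF(O_+)^G$. From now on we use this extension to identify
\begin{equation}\label{eq:lift}
\cA(O)=\cF(O_-')^G\cap\big(\cF(O_+)^G\big)'\subset B(\cK).
\end{equation}
An element of $\cA(O)$ thus commutes with all fields on the left of $O$, but in general only with the invariant operators on the right. It belongs to $\cF(O)^G$ exactly when it also commutes with the fields on the right.

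\section{On the disappearance of disorder operators}\label{sec:disorder}
We now choose a family for which the difference between $\cA(O)$ and $\cF(O)^G$ is lost at small scales. We need two lemmas.

Divide an admissible family into a finite subfamily $L$ of \emph{light} multiplets and the remaining \emph{heavy} ones. Let $\cK_L$, $\cF_L$ and $\cA_L$ be the objects defined by $L$ alone. Let $I:\cK_L\to\cK$ be the isometry onto the vectors containing no heavy particle. It intertwines the light fields, the translations and the action of $G$.

\begin{Lemma}\label{lem:compress}
Suppose that there are $N$ heavy multiplets of mass $m$. Let $O\subset O_s$, and let $x\in\cA(O)$ with $\|x\|\le1$. Then $y=I^*xI$ belongs to $\cA_L(O)$, and for each light field and each $f\in\fk(O_+)$,
\begin{equation}\label{eq:comm}
\big\|[y,\psi_{i,a}(f)]\big\|\le 8\pi q\,e^{4ms+4}N^{-1/2}\,\|f\| .
\end{equation}
\end{Lemma}

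\begin{proof}
The operator $y$ is $G$-invariant, and it commutes with the light fields in $O_-$ and with $\cF_L(O_+)^G$. By twisted duality and~\eqref{eq:lift}, $y\in\cA_L(O)$.

Let $\chi_{k,a}$, $k=1,\dots,N$, be the heavy multiplets of mass $m$. Let $\varphi$ be $\sqrt m$ times the characteristic function of $(s,s+1/m)$, and define real unit vectors $f_\pm$ by $f_\pm(t)=(\varphi(\pm t),0)$. Then $f_\pm\in\fk(O_\pm)$. Put $c=\omega(\chi_{k,a}(f_+)\chi_{k,a}(f_-))$. From~\eqref{eq:contour}, keeping only $0\le\theta\le1$, where $\cosh\theta\le2$, we get
\[
|c|=\frac m{4\pi}\int_\bR e^\theta\Big(\int\varphi(t)e^{-mt\cosh\theta}dt\Big)^2d\theta\ \ge\ \frac{e^{-4ms-4}}{4\pi}.
\]
Define
\begin{equation}\label{eq:M}
M_{ba}=\frac1{Nc}\sum_{k=1}^N\chi_{k,b}(f_+)\chi_{k,a}(f_-).
\end{equation}
The summands are even, have norm at most $1$ and vacuum expectation $c\,\delta_{ba}$, and are uncorrelated in the vacuum. Hence $(M_{ba}-\delta_{ba})I$ and $(M_{ba}-\delta_{ba})^*I$ have norm at most $(|c|\sqrt N)^{-1}$.

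Now consider
\[
B=\sum_b\psi_{i,b}(f)M_{ba}=\frac1{Nc}\sum_k\Big(\sum_b\psi_{i,b}(f)\chi_{k,b}(f_+)\Big)\chi_{k,a}(f_-).
\]
The expression in parentheses lies in $\cF(O_+)^G$, and $\chi_{k,a}(f_-)$ lies in $\cF(O_-)$. So $x$ commutes with $B$. Since $M_{ba}$ commutes with the light fields, the identity $I^*xBI=I^*BxI$ reads
\[
\sum_bI^*xM_{ba}I\,\psi_{i,b}(f)=\sum_b\psi_{i,b}(f)\,I^*M_{ba}xI .
\]
Replacing $M_{ba}$ by $\delta_{ba}$ changes each side by at most $q\|f\|/(|c|\sqrt N)$ in norm. This proves~\eqref{eq:comm}.
\end{proof}

We call an operator $y$ \emph{$\ell$-Lipschitz} if $\|\alpha_a(y)-y\|\le\ell|a|$ for all translations $a\in\bR^2$, where $|a|$ is the Euclidean norm.

\begin{Lemma}\label{lem:soft}
Let $L$ be a finite family, $O$ a double cone and $\ell,\varepsilon>0$. There exists $\eta>0$ with the following property. Let $y\in\cA_L(O)$ be an $\ell$-Lipschitz contraction such that $\|[y,\psi_{i,a}(f)]\|\le\eta\|f\|$ for all fields of $L$ and all $f\in\fk(O_+)$. Then there is a contraction $z\in\cF_L(O)^G$ with $\|(y-z)\Omega\|\le\varepsilon$.
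\end{Lemma}

\begin{proof}
Otherwise there is a sequence $(y_k)$ of counterexamples with $\eta=1/k$. We may assume that it converges weakly to a contraction $z\in\cA_L(O)$. This limit commutes with the fields in $O_+$, so $z\in\cF_L(O)^G$. The operators $v_k=y_k-z\in\cA_L(O)$ are $2\ell$-Lipschitz and tend weakly to zero. We obtain a contradiction if we show that $\|v_k\Omega\|\to0$ along a subsequence.

Let $\nu_k$ be the energy-momentum spectral measure of $v_k\Omega$. The total masses and second moments of the $\nu_k$ are bounded. Hence a subsequence converges, on bounded continuous functions, to a finite measure $\nu$ supported in the closed forward light cone.

Let $a$ belong to the open set of translations with $O+a\subset\subset O_+$. The restrictions of $v_k^*$ and $\alpha_a(v_k)$ to the invariant vectors lie in the algebras of two strictly separated wedges. The bounded sequence $v_k^*\otimes\alpha_a(v_k)$ tends weakly to zero. By the split property for wedges, $\omega(v_k^*\alpha_a(v_k))\to0$. So the Fourier transform of $\nu$ vanishes on an open set. As it is the boundary value of a function holomorphic in a tube, $\nu=0$. Hence $\|v_k\Omega\|^2=\nu_k(\bR^2)\to0$ along the subsequence.
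\end{proof}

We now define our family inductively. It will consist of blocks numbered $n=0,1,\dots$, the $n$-th block containing $N_n$ multiplets of mass $m_n$. Put $N_0=m_0=1$. For $n\ge1$ let $s_n=n2^{-n}$. Let $\mathcal D_n$ be the finite set of double cones contained in $O_{s_n}$ whose vertices have light cone coordinates in $4^{-n}\bZ$.

Suppose that the blocks $0,\dots,n-1$ have been chosen, and let $L_n$ be their union. Choose $\eta_n>0$ such that Lemma~\ref{lem:soft} holds for $L_n$, for $\ell=4^n$ and $\varepsilon=1/n$, and for all $O\in\mathcal D_n$. Then choose $m_n\ge\max(m_{n-1},n4^n)$ so large that
\begin{equation}\label{eq:Nn}
N_n:=\Big\lceil\big(8\pi q\,e^{4m_ns_n+4}/\eta_n\big)^2\Big\rceil\le e^{9m_ns_n}.
\end{equation}
This is possible because $\eta_n$ does not depend on $m_n$. Since $s_n\to0$, we have $\sum_nN_ne^{-sm_n}<\infty$ for every $s>0$. So the family is admissible. From now on $\cF$ and $\cA$ denote the nets it defines.

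We use the scaling algebra as in~\cite{BV2,CM1}. Thus $\uAA(O)$ is the C$^*$-algebra of bounded functions $\lambda\mapsto\uA_\lambda\in\cA(\lambda O)$, $\lambda>0$, on which the translations, given by $(\ua_a\uA)_\lambda=\alpha_{\lambda a}(\uA_\lambda)$, act norm continuously. A scaling limit state is a limit $\uA\mapsto\lim_\kappa\omega(\uA_{\lambda_\kappa})$ along a net $\lambda_\kappa\to0$. If $(\poi,\Hoi,\Ooi)$ is its GNS triple, then $\Aoi(O)=\poi(\uAA(O))''$.

The scaling algebra $\uFF$ of $\cF$ is defined in the same way, requiring also norm continuity under $G$~\cite{DMV}. Passing to a subnet, we may assume that the limit exists on $\uFF$ as well. We obtain a net $\Foi$ on a Hilbert space $\Koi$, whose vacuum vector we also denote by $\Ooi$. It has normal commutation relations, is translation covariant with positive energy, and carries a continuous unitary representation $U$ of $G$ fixing the vacuum~\cite[Sec.~2]{DMV}. For both limit nets, the spectrum condition implies that the vacuum is cyclic for wedge algebras. It is therefore separating for local algebras.

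\begin{Theorem}\label{thm:limit}
For every scaling limit state, $\Hoi$ is naturally the subspace of $G$-invariant vectors of $\Koi$. Whenever $O\subset\subset\hat O$,
\[
\Foi(O)^G|_{\Hoi}\subset\Aoi(O)\subset\Foi(\hat O)^G|_{\Hoi}.
\]
\end{Theorem}

\begin{proof}
Clearly $\uFF(O)^G\subset\uAA(O)$. By averaging over $G$, the GNS space of $\uFF^G$ is the invariant subspace of $\Koi$, and $\uFF(O)^G$ generates $\Foi(O)^G$. It therefore suffices to prove that $\poi(\uAA(O))\subset\poi(\uFF(\hat O)^G)$. Smearing with test functions, we reduce this to the following claim: if $\uA\in\uAA(O)$ is a contraction with $\|\ua_a\uA-\uA\|\le\ell|a|$ for some $\ell$ and all $a$, then $\poi(\uA)\in\poi(\uFF(\hat O)^G)$ whenever $O\subset\subset\hat O$.

Fix $\tilde O$ with $O\subset\subset\tilde O\subset\subset\hat O$, and let $\lambda\in(2^{-n-1},2^{-n}]$. If $n$ is large, then $\uA_\lambda$ is $4^n$-Lipschitz, and there is $O_*\in\mathcal D_n$ with $\lambda O\subset O_*\subset\lambda\tilde O$. Regard $L_n$ as the light subfamily. By Lemma~\ref{lem:compress} and~\eqref{eq:Nn}, $y=I^*\uA_\lambda I$ satisfies the hypotheses of Lemma~\ref{lem:soft} for $O_*$ and $\eta_n$. We thus obtain a contraction $z_\lambda\in\cF(\lambda\tilde O)^G$ with
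\[
\|II^*\uA_\lambda\Omega-z_\lambda\Omega\|\le1/n .
\]
On the range of $1-II^*$ the Hamiltonian $H$ is at least $m_n$. Since $\|H\uA_\lambda\Omega\|\le4^n$, we have $\|(1-II^*)\uA_\lambda\Omega\|\le4^n/m_n\le1/n$. Hence
\begin{equation}\label{eq:close}
\lim_{\lambda\to0}\|(\uA_\lambda-z_\lambda)\Omega\|=0 .
\end{equation}
For the remaining values of $\lambda$ put $z_\lambda=0$.

Let $h$ be a test function with small support around the origin, and write $(\ua_hz)_\lambda=\int h(a)\alpha_{\lambda a}(z_\lambda)\,da$. Then $\ua_hz\in\uFF(\hat O)^G$. By~\eqref{eq:close} and the invariance of $\Omega$, we have $\poi(\ua_h\uA-\ua_hz)\Ooi=0$. As $\Ooi$ is separating, $\poi(\ua_h\uA)=\poi(\ua_hz)$. Letting $h$ run through a $\delta$-sequence, $\ua_h\uA$ tends to $\uA$ in norm. This proves the claim, because $\poi(\uFF(\hat O)^G)$ is norm closed.
\end{proof}

In particular, the quasi-local algebra of $\Aoi$ can be identified with the fixed point algebra of that of $\Foi$.

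\section{Confined sectors}\label{sec:confined}
Theorem~\ref{thm:limit} does not by itself produce sectors, for two reasons. The symmetry $G$ might be spontaneously broken in the limit, since in two dimensions limit vacua can be mixed~\cite{BV2}. And the sectors might be lost on passing to the dual net, as happens for $\cF^G$ at finite scales. In this section we exclude both possibilities, for an arbitrary fixed scaling limit state.

\begin{Lemma}\label{lem:pure}
The vector $\Ooi$ is the only translation invariant vector in $\Koi$, up to a scalar. The net $\Foi$ is irreducible, and its $G$-invariant local operators generate $U(G)'$.
\end{Lemma}

\begin{proof}
Apply Proposition~\ref{prop:cluster} to $\cF(\lambda O_r)$. The bound does not depend on $\lambda$, so it passes to the limit. It shows that the spatial translations on $\Koi$ converge weakly, at infinity, to the projection onto $\Ooi$. A unique cyclic vacuum and the spectrum condition imply irreducibility. The last assertion follows by averaging over $G$.
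\end{proof}

The net $\Foi$ contains infinitely many massless multiplets. Indeed, let $f\in C_c^\infty(\bR)$ and $f_\lambda(t)=(\lambda^{-1/2}f(t/\lambda),0)$. The function equal to $\psi_{i,a}(f_\lambda)$ for $\lambda\le1$, and to zero otherwise, belongs to $\uFF$. This is because the generators of the translations, applied to $f_\lambda$, give vectors of norm $O(1/\lambda)$. Let $\psi^0_{i,a}(f)$ be its image in $\Foi$. These operators satisfy the canonical anticommutation relations. By~\eqref{eq:j}, the limit state is quasi-free on them, with
\[
\langle\psi^0_{i,a}(f')\Ooi,\psi^0_{k,b}(f)\Ooi\rangle=\delta_{ik}\delta_{ab}\int_0^\infty\overline{\hat f'(p)}\hat f(p)\,\frac{dp}{2\pi}.
\]
So they are independent chiral Majorana fields in their vacuum state.

\begin{Lemma}\label{lem:isom}
For each finite-dimensional unitary representation $\xi$ of $G$ and each double cone $O$, there are $\Psi_1,\dots,\Psi_{\dim\xi}\in\Foi(O)$ such that
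\begin{equation}\label{eq:mult}
\Psi_j^*\Psi_k=\delta_{jk},\qquad\sum_j\Psi_j\Psi_j^*=1,\qquad\beta_g(\Psi_j)=\sum_k\Psi_k\,\xi_{kj}(g).
\end{equation}
\end{Lemma}

\begin{proof}
We may assume that $O=O_r$. Let $R\subset\Foi(O)$ be generated by the fields $\psi^0_{i,a}(f)$ of a single multiplet, with $f$ supported in $(-r,r)$. Since $\Ooi$ is separating, $R$ is isomorphic to an interval algebra of $q$ chiral Majorana fields. Its modular group is given by the M\"obius transformations fixing the endpoints, and it fixes only the scalars~\cite{Wa,CKL}.

Let $G$ act on $V_\xi\oplus\bC$ by $\xi\oplus1$, and let $e_\xi,e_0$ be the projections onto the two summands. Put $Q=(R\otimes B(V_\xi\oplus\bC))^G$. The centralizer in $Q$ of the product of the vacuum state with the trace is $1\otimes B(V_\xi\oplus\bC)^G$, and it contains the centre of $Q$.

Every irreducible representation of $G$ occurs in some $(\bC^q)^{\otimes k}$. It therefore occurs in $R$, as one sees from the products $\psi^0_{i,a_1}(f_1)\cdots\psi^0_{i,a_k}(f_k)$ with real orthonormal $f_1,\dots,f_k$. Hence $e_0Qe\ne0$ for every non-zero $G$-invariant projection $e\in B(V_\xi\oplus\bC)$. It follows that a central projection of $Q$ orthogonal to $e_0$ vanishes, and so $Q$ is a factor.

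The corner $e_0Qe_0=R^G\neq\bC$ has a faithful normal state with trivial centralizer, so it is not semifinite. Thus $Q$ is a $\sigma$-finite factor of type III. There is then $w\in Q$ with $w^*w=e_\xi$ and $ww^*=e_0$, and its matrix entries satisfy~\eqref{eq:mult}.
\end{proof}

The next lemma shows that a charge can be carried across a double cone by observables localized on its two sides.

\begin{Lemma}\label{lem:across}
Let $(\Psi^\pm_j)$ satisfy~\eqref{eq:mult} for the same irreducible $\xi$, and let them be localized in double cones contained in $O_\pm$ respectively. Then $u=\sum_j\Psi^+_j\Psi^{-*}_j$ belongs to $\Aoi(O')''$.
\end{Lemma}

\begin{proof}
Choose an isometric intertwiner $w:V_\xi\to(\bC^q)^{\otimes k}$. For $\mathbf a\in\{1,\dots,q\}^k$ put $b^\pm_{\mathbf a}=\sum_j\overline{w_{\mathbf aj}}\,\Psi^\pm_j$. Then $u=\sum_{\mathbf a}b^+_{\mathbf a}b^{-*}_{\mathbf a}$. The $b^\pm_{\mathbf a}$ and their adjoints transform under the real orthogonal representation $g^{\otimes k}$.

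Take non-zero test functions $f_\pm\ge0$ supported in $O_\pm$ at time zero. Then $c=\langle\Ooi,\psi^0_{i,a}(f_+)\psi^0_{i,a}(f_-)\Ooi\rangle$ is non-zero, since away from the diagonal the two-point kernel is a multiple of $(t-t')^{-1}$. Define $M^{(N)}_{ab}$ as in~\eqref{eq:M}, using $N$ of the multiplets $\psi^0_i$. These operators are localized in a fixed double cone and uniformly bounded, and $(M^{(N)}_{ab}-\delta_{ab})\Ooi\to0$. As $\Ooi$ is separating, $M^{(N)}_{ab}\to\delta_{ab}$ strongly. Therefore
\[
u=\operatorname*{s-lim}_{N\to\infty}\sum_{\mathbf a,\mathbf b}b^+_{\mathbf a}\,M^{(N)}_{a_1b_1}\cdots M^{(N)}_{a_kb_k}\,b^{-*}_{\mathbf b}.
\]
Fields in $O_+$ anticommute with fields in $O_-$. So each operator in this sequence is a linear combination of products
\[
\Big(\sum_{\mathbf a}b^+_{\mathbf a}\psi^0_{i_1,a_1}(f_+)\cdots\psi^0_{i_k,a_k}(f_+)\Big)
\Big(\sum_{\mathbf b}\psi^0_{i_1,b_1}(f_-)\cdots\psi^0_{i_k,b_k}(f_-)\,b^{-*}_{\mathbf b}\Big).
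\]
Both factors are $G$-invariant, and they are localized in double cones contained in $O_+$ and $O_-$ respectively. The assertion follows from Theorem~\ref{thm:limit}.
\end{proof}

We can now state our main result.

\begin{Theorem}\label{thm:main}
Let $G\subset O(q)$ be a closed subgroup containing $-1$. There is a net $\cA$ on two-dimensional Minkowski space with all the properties listed in Proposition~\ref{prop:finite} and Theorem~\ref{thm:mueger}, in particular with no DHR sector other than the vacuum, such that the following holds for every scaling limit state.
\begin{enumerate}
\item[(i)] The net $\Aoi$ is irreducible and has a unique vacuum.
\item[(ii)] To each finite-dimensional unitary representation $\xi$ of $G$ there corresponds an endomorphism $\rho_\xi$ of $\Aoi$ which is localized, transportable to every double cone, and translation covariant with positive energy.
\item[(iii)] The assignment $\xi\mapsto\rho_\xi$ extends to a fully faithful tensor functor. In particular, inequivalent irreducible representations of $G$ give distinct DHR sectors, which compose as the representations do. The sector $\rho_\xi$ has permutation statistics of order $\dim\xi$, of Bose or Fermi type according as $\xi(-1)=1$ or $\xi(-1)=-1$.
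\item[(iv)] The $\rho_\xi$ extend to localized and transportable representations of the dual net $\Aoi^d(O)=\Aoi(O')'$, with the same intertwiners.
\end{enumerate}
Thus every non-trivial irreducible representation of $G$ labels a confined sector of $\cA$.
\end{Theorem}

\begin{proof}
Let $\cA$ be the net of Section~\ref{sec:disorder}. Statement (i) follows from Theorem~\ref{thm:limit} and Lemma~\ref{lem:pure}.

For (ii) and (iii) we follow the argument of~\cite{DHR}. Given a double cone $O_1$, choose $(\Psi_j)$ as in~\eqref{eq:mult}, localized in some $O_2\subset\subset O_1$, and put
\[
\rho_\xi(A)=\sum_j\Psi_jA\Psi_j^*,\qquad A\in\Aoi .
\]
By Theorem~\ref{thm:limit}, this is an endomorphism of $\Aoi$ acting trivially on $\Aoi(O_1')$. If $(\Psi'_j)$ is a second choice, localized anywhere, then $\sum_j\Psi_j'\Psi_j^*$ is a local unitary in $\Aoi$ which intertwines the two endomorphisms.

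The map $\Phi\mapsto\sum_j\Psi_j^*\Phi\otimes e_j$ is a unitary from $\Hoi$ onto $(\Koi\otimes V_\xi)^G$, and it carries $\rho_\xi(A)$ into $A\otimes1$. The translations of $\Foi$ act on this space with positive energy. This proves (ii).

Decompose $\Koi=\bigoplus_\sigma\cH_\sigma\otimes V_\sigma$ according to the irreducible representations $\sigma$ of $G$. All $\cH_\sigma$ are non-zero by Lemma~\ref{lem:isom}. By Lemma~\ref{lem:pure}, the observables generate $\bigoplus_\sigma B(\cH_\sigma)\otimes1$. Since
\[
(\Koi\otimes V_\xi)^G=\bigoplus_\sigma\cH_\sigma\otimes(V_\sigma\otimes V_\xi)^G,
\]
the bounded operators on $\Hoi$ intertwining $\rho_\xi$ and $\rho_{\xi'}$ are exactly the local observables
\begin{equation}\label{eq:inter}
\sum_{j,k}t_{jk}\Psi'_j\Psi_k^*,\qquad t\in\mathrm{Hom}_G(V_\xi,V_{\xi'}).
\end{equation}
The composition $\rho_\xi\rho_{\xi'}$ is implemented by the operators $\Psi_j\Psi'_k$, which satisfy~\eqref{eq:mult} for $\xi\otimes\xi'$. We thus have a fully faithful tensor functor. For irreducible $\xi$ the $\Psi_j$ have parity $\xi(-1)$. By the normal commutation relations, the statistics operator corresponds to the graded flip, whichever of the two charges is placed on the left. This proves (iii).

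For (iv) it suffices to extend the irreducible $\rho_\xi$. Let $X\in\Aoi^d(O)$. Choose an implementing family localized in $O_+$ or in $O_-$, let $v$ be the above unitary intertwiner from the corresponding endomorphism to $\rho_\xi$, and set $\rho_\xi^d(X)=vXv^*$. Two choices of $v$ differ by a unitary in $\Aoi(O')''$. This is clear if the two families lie on the same side of $O$, and it is Lemma~\ref{lem:across} otherwise. Hence $\rho^d_\xi$ is well defined, and it is a representation of the dual net extending $\rho_\xi$. If $O$ is spacelike to $O_1$, we may take $v=1$, so $\rho^d_\xi$ is localized in $O_1$.

An intertwiner~\eqref{eq:inter} commutes with $X$ once both families have been moved into $O_+$. It therefore intertwines the extensions, which also gives their transportability. Conversely, an intertwiner of the extensions intertwines their restrictions to $\Aoi$.
\end{proof}

\begin{Remark}
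Taking $G=K\times\bZ_2$, with $\bZ_2$ generated by $-1$, we obtain the representation category of an arbitrary compact Lie group $K$ as a category of confined Bose sectors. In particular, the absence of sectors at finite scales puts no restriction on the compact Lie groups whose representations can label the charges of the scaling limit, even under Haag duality and the split property.
\end{Remark}

\section{Some remarks on four-dimensional theories}\label{sec:four}
Haag duality is the demanding requirement in Theorem~\ref{thm:main}. If one asks only for essential duality, that is, for locality of the dual net, then a spontaneously broken symmetry gives examples in four dimensions. Breaking of this kind is studied in~\cite{BDLR}.

Let $G\subset O(q)$ be any closed subgroup, acting by left multiplication on the space $V$ of real $q\times q$ matrices. The unit matrix $v$ has trivial stabilizer. Let $\cB$ be the net of the free massless scalar field $\Phi$ with values in $V$, with $\beta_g(\Phi)=g^{-1}\Phi$. The shift $\gamma_v:\Phi\mapsto\Phi+v$ is a locally normal automorphism of this net and commutes with the Poincar\'e group. Put $\cA(O)=\gamma_v(\cB(O)^G)$.

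\begin{Proposition}
The dual net of $\cA$ is $\cB$, and $\cA$ has no DHR sector other than the vacuum. Every scaling limit of $\cA$ is isomorphic to $\cB^G$ in its $G$-invariant vacuum, and hence has a DHR sector for each irreducible representation of $G$.
\end{Proposition}

\begin{proof}
Let $W$ be a wedge, $O\subset\subset W$ and $x\in\cB(O)$. Choose a real test function $f$ of integral $1$ such that, for large $n$, $f_n=n^{-4}f(\cdot/n)$ is supported in $W\cap O'$. Then $\|\Phi(f_n)\Omega\|=O(1/n)$. By locality, bounded continuous functions of $\Phi(f_n)$ converge strongly to their value at $0$. For $h\in C_c(V)$ it follows that
\[
\gamma_v\Big(\int_G\beta_g\big(x\,h(\Phi(f_n))\big)\,dg\Big)\longrightarrow\int_G\gamma_v\beta_g(x)\,h(g^{-1}v)\,dg
\]
strongly. The left-hand side lies in $\cA(W)$. Letting $h$ concentrate at $v$, we get $\gamma_v(x)\in\cA(W)''$. So $\cA(W)''=\cB(W)''$, and the dual net of $\cA$ is the Haag dual net $\cB$. Consequently $\cA$ and $\cB$ have the same DHR sectors~\cite{Ro}, and $\cB$ has only the vacuum sector~\cite{Dr,BDLR}.

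The map $\gamma_v$ identifies $\cB^G$ with $\cA$, and the locally normal state $\omega\circ\gamma_v$ with the vacuum of $\cA$. Scaling limit states do not depend on the locally normal state used to define them~\cite{BV}. So the scaling limits of $\cA$ are those of $\cB^G$ in the state $\omega$. This theory is dilation covariant and satisfies the Haag--Swieca compactness condition. It therefore coincides with each of its scaling limits~\cite{BV}, \cite[Thm.~7.1]{BDM}. The last assertion follows from~\cite{DHR}.
\end{proof}

In this example the confined sectors disappear if $\cA$ is replaced by its dual net before taking the limit. This cannot happen in Theorem~\ref{thm:main}, where $\cA$ is its own dual net.

\section{Summary and outlook}\label{sec:summary}
We have shown that the confinement criterion of~\cite{Bu,DMV} is met, by DHR sectors with an arbitrary compact Lie gauge group, in theories satisfying Haag duality and the other standard assumptions. The observables which exclude charged sectors at finite scales cost too much energy to survive at small scales. The scaling limit is therefore a fixed point net, and its gauge symmetry is unbroken.

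The result has definite limits. First, confinement is meant in the above technical sense. The charged representations of $\cF^G$ extend to $\cA$ as solitons, which change the vacuum on one side~\cite{Mu2}, and we make no claim about a rising potential between charges. Second, although $\cA$ has the split property, its phase space behaviour is not uniform in the scale, and $\Foi$ contains infinitely many massless fields. We do not claim that $\Aoi$ is Haag dual, or that the $\rho_\xi$ exhaust its sectors. Third, the method relies on the disconnectedness of $O'$.

Two questions remain open. One is whether a Haag dual net can have a confined DHR sector while satisfying a nuclearity condition uniformly at small scales. The other is whether, in three or more dimensions, a Haag dual net without sectors can acquire some in the scaling limit. We expect that an example of the second kind requires interacting gauge fields.

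\appendix
\section{Appendix: A cluster estimate uniform in the masses}\label{app:cluster}
Trace norm bounds, such as the one used in Proposition~\ref{prop:finite}, deteriorate as the number of fields grows. Here we prove an operator norm bound on the one-particle space, which is stable under second quantization. The quantity being estimated is akin to the one in the $L^2$-nuclearity condition of~\cite{BDL}.

\begin{Proposition}\label{prop:cluster}
There are universal constants $C$ and $R_0$ with the following property. For every countable family of Majorana fields with arbitrary positive masses, all $r>0$, $R\ge R_0$ and $x,y\in\cF(O_r)$,
\[
\big|\omega\big(y^*\alpha_{(0,Rr)}(x)\big)-\omega(y^*)\,\omega(x)\big|\le C\,R^{-1/4}\|x\|\,\|y\| .
\]
\end{Proposition}

\begin{proof}
A dilation only changes the masses, so we may assume $r=1$. Let $T$ be the compression of $S$ to $\fk(O_1)$, and put $D=(T(1-T))^{1/4}$. Below, $C$ denotes universal constants.

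\emph{Step 1.} Consider a single field of mass $m$, a unit vector $f\in\fk(O_1)$ and the entire function $g=jf$. Put $E(\theta)=m\cosh\theta$. From~\eqref{eq:j} we have $g(\zeta+2\pi i)=-g(\zeta)$ and $|g(\theta+i\pi)|=|(j\bar f)(\theta)|$, as well as
\begin{equation}\label{eq:trivial}
|g(\zeta)|\le\sqrt E\,e^{E},\qquad E=E(\operatorname{Re}\zeta).
\end{equation}
So the squared $L^2$ norm of $g$ equals $\langle f,Tf\rangle$ on the lines $\operatorname{Im}\zeta\in2\pi\bZ$, and $\langle f,(1-T)f\rangle$ on the lines $\operatorname{Im}\zeta\in\pi+2\pi\bZ$. Let $b^2$ be the smaller of these two numbers.

The point $\zeta_0=\theta\pm i\pi/2$ lies in a strip of width $2\pi$ on both edges of which $g$ has $L^2$ norm $b$, and its distance from the edges is at least $\pi/2$. Cut from this strip the rectangle $|\operatorname{Re}\zeta-\theta|<d$. We fix the universal constant $d$ so that the vertical sides have harmonic measure $\kappa\le1/8$, as seen from $\zeta_0$. On these sides $|g|\le e^{CE(\theta)}$ by~\eqref{eq:trivial}. On the horizontal sides the harmonic measure has a universally bounded density. Subharmonicity of $\log|g|$ and Jensen's inequality give
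\[
|g(\zeta_0)|\le e^{\kappa CE(\theta)}(Cb)^{1-\kappa}\le C\,e^{CE(\theta)}\,b^{7/8}.
\]
Multiplying the power $3/4$ of this bound by the power $1/4$ of~\eqref{eq:trivial}, we obtain
\[
|g(\theta\pm i\pi/2)|\le C\,E(\theta)^{1/8}e^{CE(\theta)}\,b^{21/32}.
\]
Define a seminorm on $\fk(O_1)$ by
\[
\|f\|_R^2=\sum_\pm\int_\bR|(jf)(\theta\pm i\pi/2)|^2e^{-RE(\theta)}d\theta .
\]
Using $me^{|\theta|}/2\le E\le me^{|\theta|}$, one finds $\int E^{1/4}e^{-tE}d\theta\le Ct^{-1/4}$ for all $m,t>0$. Hence, for a universal $R_0$ and all unit vectors $f$,
\begin{equation}\label{eq:b}
\|f\|_R\le C\,R^{-1/8}\,b^{21/32},\qquad R\ge R_0 .
\end{equation}

\emph{Step 2.} Decompose an arbitrary $f\in\fk(O_1)$ into mutually orthogonal spectral components $f_k^\pm$ of $T$, $k\ge1$, on which $T$, respectively $1-T$, lies in $(2^{-k-1},2^{-k}]$. Components in the kernels of $T$ and $1-T$ have seminorm zero by~\eqref{eq:b}. We have
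\[
\|f_k^\pm\|_R\le CR^{-1/8}2^{-21k/64}\|f_k^\pm\|,\qquad\|f^\pm_k\|\le C\,2^{k/4}\|Df^\pm_k\| .
\]
Since $21/64>1/4$, the Cauchy--Schwarz inequality gives $\|f\|_R\le CR^{-1/8}\|Df\|$.

Let $f^R$ be the translate of $f$ by $R$ to the right. Then $(jf^R)(\theta-i\pi/2)=e^{-RE(\theta)}(jf)(\theta-i\pi/2)$. By~\eqref{eq:contour},
\begin{equation}\label{eq:one}
|\langle f',Sf^R\rangle|\le\|f'\|_R\|f\|_R\le\varepsilon\,\|Df'\|\,\|Df\|,\qquad\varepsilon:=CR^{-1/4}.
\end{equation}
This bound does not depend on $m$, so it holds for the direct sum over the whole family. Equivalently, $\langle f',Sf^R\rangle=\langle f',DKDf\rangle$ for an operator $K$ with $\|K\|\le\varepsilon$. Increasing $R_0$, we may assume $\varepsilon\le1$.

\emph{Step 3.} Let $x$ and $y$ be polynomials in the fields localized in $O_1$. Write them as sums of Wick polynomials of degree $k$, with antisymmetric kernels $X_k$ and $Y_k$. With the usual normalization,
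\begin{gather*}
\|x\Omega\|^2=\sum_k\langle X_k,T^{\otimes k}X_k\rangle,\qquad
\|x^*\Omega\|^2=\sum_k\langle X_k,(1-T)^{\otimes k}X_k\rangle,\\
\omega\big(y^*\alpha_{(0,R)}(x)\big)-\omega(y^*)\omega(x)=\sum_{k\ge1}\langle D^{\otimes k}Y_k,K^{\otimes k}D^{\otimes k}X_k\rangle .
\end{gather*}
The operators $T^{\otimes k}$ and $(1-T)^{\otimes k}$ commute, so $(D^{\otimes k})^2\le\frac12\big(T^{\otimes k}+(1-T)^{\otimes k}\big)$. Hence $\sum_k\|D^{\otimes k}X_k\|^2\le\|x\|^2$, and similarly for $y$. As $\|K^{\otimes k}\|\le\varepsilon$ for $k\ge1$, the last sum above has modulus at most $\varepsilon\|x\|\|y\|$. Kaplansky's density theorem extends this bound to all $x,y\in\cF(O_1)$.
\end{proof}

\end{document}
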